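\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{\bf A necessary and sufficient condition for stable $L^1$-uniqueness of the Fokker-Planck equation on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL^V=\Delta+b\cdot\nabla-V$ act on an arbitrary non-compact Riemannian manifold. We give a Lyapunov condition which is necessary and sufficient for the $L^1$-uniqueness of the Fokker-Planck equations of all the operators $\LL^W$, $W\ge V$. It is strictly weaker than the comparison condition of Qian and Wu, and it also characterizes the $L^1$-positivity preserving property. As an application, we obtain uniqueness when the Ricci curvature is controlled only on a sequence of annuli. Two complete surfaces show that, unlike in dimension one, additional killing can destroy uniqueness, and uniqueness can fail although no heat enters from infinity.
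\end{abstract}

\section{Introduction}

Let $M$ be a connected non-compact Riemannian manifold of dimension $d\ge2$, without boundary and possibly incomplete. Let $b$ be a locally Lipschitz vector field and $V$ a \emph{potential}, by which we mean a nonnegative locally bounded measurable function. Put $\LL=\Delta+b\cdot\nabla$ and $\LL^V=\LL-V$. Heat transported by $b$ and killed at rate $V$ evolves according to the Fokker-Planck equation
\begin{equation}\label{FP}
\partial_tu=(\LL^V)^*u=\Delta u-\dv(ub)-Vu .
\end{equation}
We ask when a distributional solution $u\in C([0,\infty),L^1(M,dx))$ is determined by $u(0)$. The following is known.

\begin{description}
\item{a)} For $\Delta$ on a complete manifold, P. Li \cite{Li} proved uniqueness when $\Ric\ge-C(1+r^2)$, where $r$ is the distance to a fixed point. He and Lee \cite{HL} extended this to $\Ric\ge-\kappa(r)^2$ with $\kappa$ nondecreasing and $\int^\infty dr/\kappa=\infty$.

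\item{b)} On $\rr^d$, and for coefficients that may depend on time, Bogachev, R\"ockner and Shaposhnikov gave sufficient conditions of the type $\LL\rho\ge-C\rho$, $|\nabla\rho|\le C\rho$ for a function $\rho\to\infty$; see \cite{BRS} and \cite[Chapter 9]{BKRS}.

\item{c)} Wu and Zhang \cite{WZ} identified the $L^1$-uniqueness of (\ref{FP}) with the $L^\infty$-uniqueness of $\LL^V$. Qian and Wu \cite{QW} showed that in dimension one this holds exactly when both endpoints are no entrance boundaries. On manifolds, their main theorem \cite[Theorem 4.1]{QW} gives a sufficient condition: comparison with such a one-dimensional operator along a $C^2$ exhaustion without critical points near infinity.

\item{d)} $M$ is called $L^p$-positivity preserving if $u\in L^p$ and $(1-\Delta)u\ge0$ imply $u\ge0$. For $1<p<\infty$ this follows from completeness \cite{PVV}, and its consequences for Schr\"odinger operators are studied in \cite{BLV}. For $p=\infty$ it is equivalent to stochastic completeness \cite{BM}. For $p=1$ there are sufficient conditions, which rest on cut-off functions built from radial Ricci bounds \cite{Gu,MV,BFP}, and there are counterexamples \cite{BM}.
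\end{description}

The hypothesis of Qian and Wu remains true when $V$ is increased. So what their theorem really gives is uniqueness for every potential $W\ge V$, which we call \emph{stable uniqueness}. Our main result, Theorem \ref{main}, obtains this conclusion from a weaker hypothesis {\bf(B)}, and shows that {\bf(B)} is also necessary. It shows as well that stable uniqueness is equivalent to $L^1$-positivity preservation, and to an intrinsic no entrance condition.

For a single potential, {\bf(B)} is sufficient but not necessary, and no condition that is preserved by increasing $V$ can do better. Indeed we construct a complete surface on which uniqueness holds for $\Delta$ and fails for some $\Delta-W$. A second surface shows that the physical principle guiding \cite{QW}, that uniqueness holds when heat cannot enter from the boundary, is false for a single operator in dimension two. By Theorem \ref{main} it becomes true in its stable form.

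Section 2 collects notation and standard facts. The main theorem is proved in Section 3. In Section 4 we derive from it a geometric criterion which contains the curvature conditions of a) and d). The two surfaces are constructed in Section 5.

\section{Background on $L^\infty$-uniqueness and resolvents}

We do not need the topological definition of $L^\infty$-uniqueness, only the following result.

\begin{thm}[\cite{WZ}; see {\cite[Theorem 2.2]{QW}}]\label{WZ}
The following are equivalent: $(\LL^V,C_0^\infty(M))$ is $L^\infty$-unique; $L^1$-uniqueness holds for (\ref{FP}); for some, or equivalently for every, $\mu>0$, the only $u\in L^1(M)$ with $(\LL^V)^*u=\mu u$ is $u=0$.
\end{thm}

For locally Lipschitz $f$, we regard $\LL f$ as the functional $\varphi\mapsto\int(-\nabla f\cdot\nabla\varphi+\varphi\,b\cdot\nabla f)\,dx$ on compactly supported Lipschitz functions. It can be multiplied by locally Lipschitz functions, and inequalities are tested on $\varphi\ge0$. For locally Lipschitz $w>0$ put
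$$
\TT_wf=w\LL f+2\nabla w\cdot\nabla f .
$$
This is a time change of the Doob transform of $\LL$ by $w$, and $\TT_1=\LL$. If $\psi'$ is locally Lipschitz, then
\begin{equation}\label{rules}
\LL^V(wf)=f\LL^Vw+\TT_wf,\qquad
\TT_w\psi(f)=\psi'(f)\TT_wf+\psi''(f)\,w|\nabla f|^2 .
\end{equation}
Approximating $t^+$ by smooth convex functions gives the \emph{maximum rule}: if $\TT_wf_1\ge h$ and $\TT_wf_2\ge h$ with $h\in L^\infty_{loc}$, then $\TT_w\max(f_1,f_2)\ge h$.

Write $A_V=1-\LL^V$. Let $\HH\subset C^1(M)$ be the space of functions $u$ which lie in $W^{2,p}_{loc}$ for all $p<\infty$ and have $\Delta u\in L^\infty_{loc}$. By the usual elliptic bootstrap, $u\in L^1_{loc}$ and $A_V^*u\in L^\infty_{loc}$ imply $u\in\HH$. On $\HH$, both $A_V$ and $A_V^*$ are non-divergence operators with locally bounded coefficients, so the theory of \cite[Chapter 9]{GT} applies. If $(\LL^V)^*u=\mu u$ with $\mu>0$, Kato's inequality $\Delta|u|\ge\mathrm{sgn}(u)\Delta u$ gives
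\begin{equation}\label{kato}
\mu\int|u|\chi\,dx\le\langle\LL^V\chi,|u|\rangle
\end{equation}
for all compactly supported Lipschitz $\chi\ge0$.

Let $R^V=\int_0^\infty e^{-t}P_t^V\,dt$, where $P^V_t$ is the Feynman-Kac semigroup of the minimal diffusion. We use the following standard properties. For $g\in L^\infty$ we have $R^Vg\in\HH$ and $A_VR^Vg=g$. If $0\le g\ne0$, then $R^Vg>0$. For constants $k\ge0$ we have $R^{V+k}1\le1/(1+k)$. If $W,W'$ are potentials and $W'-W$ is bounded, then
\begin{equation}\label{resid}
R^Wg=R^{W'}\big(g+(W'-W)R^Wg\big).
\end{equation}
For a finite measure $\nu$, define $S^V\nu\in L^1$ by $\int g\,S^V\nu\,dx=\int R^Vg\,d\nu$. Then $A_V^*S^V\nu=\nu$, because $R^VA_V\varphi=\varphi$ for $\varphi\in C_0^\infty(M)$. We identify $\varphi\in L^1$ with the measure $\varphi\,dx$.

\section{Stable $L^\infty$-uniqueness of $\LL^V$}

\subsection{Main result}

\noindent{\bf Assumption (B).} There are locally Lipschitz functions $w,\rho:M\to(0,\infty)$ with all sets $\{\rho\le r\}$ compact, a constant $\lambda\ge0$, and a positive Borel function $\alpha$ on $(0,\infty)$ with $\alpha$ and $1/\alpha$ locally bounded, such that outside a compact set
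\begin{gather}
\LL^Vw\le\lambda w,\qquad \TT_w\rho\ge-\lambda\rho,\label{B1}\\
w|\nabla\rho|^2\le\alpha(\rho),\quad\text{where}\quad\int_1^\infty\frac{r\,dr}{\alpha(r)}=\infty.\label{B2}
\end{gather}

\begin{thm}\label{main}
The following properties are equivalent.
\begin{description}
\item{(i)} $\LL^W$ is $L^\infty$-unique for every potential $W\ge V$.
\item{(ii)} For every potential $W\ge V$, the only nonnegative $u\in L^1$ with $A_W^*u=0$ is $u=0$.
\item{(iii)} If $u\in L^1$ and $A_V^*u\ge0$ in the sense of distributions, then $u\ge0$.
\item{(iv)} For every compact $K\subset M$,
$$
\lim_{x\to\infty}\ \sup_{W\ge V}\frac{R^W1_K(x)}{R^W1(x)}=0,
$$
where $x\to\infty$ means that $x$ leaves every compact set.
\item{(v)} Assumption {\bf(B)} holds.
\end{description}
In that case {\bf(B)} holds with any prescribed $w\in\HH$ such that $w>0$ and $0\le A_Vw\in L^\infty$. Moreover the inequalities can be made to hold on all of $M$, with $\TT_w\rho$ bounded below.
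\end{thm}

\begin{remarks}
One may thus always take $w=R^V1$, and $w=1$ when $V$ is bounded. The integral condition in (\ref{B2}) says that $+\infty$ is a no entrance boundary for $\alpha(r)\,d^2/dr^2$. The choice $w=1$, $\alpha(r)=Cr^2$ gives the condition recalled in b). The ratio in (iv) is the fraction of the discounted heat emitted at $x$ which is found in $K$. So (iv) says that heat cannot enter from infinity, however the killing is reinforced.
\end{remarks}

\subsection{Proof of Theorem \ref{main}}

In this subsection $A,R,S$ stand for $A_V,R^V,S^V$. The first lemma turns an integrable subsolution into an integrable solution for a larger potential. The difficulty is to keep that potential locally bounded.

\begin{lem}\label{sub}
Let $u\in L^1$ satisfy $A^*u\le0$ and $u^+\ne0$. Then there are a potential $W\ge V$ and a nonzero $h\in L^1$ with $h\ge0$ and $A_W^*h=0$.
\end{lem}

\begin{proof}
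{\bf Step 1: regularization.} The distribution $\nu=-A^*u$ is a positive Radon measure. Write $\nu=\sum_{j\ge1}\nu_j$, where $\nu_j\ge0$ has compact support in a chart $U_j$ and the family $(U_j)$ is locally finite. By interior estimates, the functions $Rg$ with $\|g\|_\infty\le1$ are uniformly Lipschitz on each compact set. Mollifying $\nu_j$ therefore gives $0\le\varphi_j\in C_0^\infty(U_j)$ with
$$
\|S(\nu_j-\varphi_j)\|_1=\sup_{\|g\|_\infty\le1}\Big|\int Rg\,d\nu_j-\int Rg\,\varphi_j\,dx\Big|\le2^{-j-1}\|u^+\|_1 .
$$
Put $v=u+\sum_jS(\nu_j-\varphi_j)$. Then $A^*v=-\sum_j\varphi_j\le0$, so $v\in\HH\cap L^1$. Since $\|v-u\|_1<\|u^+\|_1$, there is $x_0$ with $v(x_0)>0$.

{\bf Step 2: the potential.} Let $\eta=S\varphi$, with $\varphi$ continuous, positive and integrable. Then $\eta\in\HH\cap L^1$ and $A^*\eta>0$, and $\eta>0$ by the strong maximum principle. Scale $\varphi$ so that $\eta(x_0)<v(x_0)$. Take a smooth nondecreasing $\theta:\rr\to(0,\infty)$ with $\theta(t)=t$ for $t\ge1$, and put
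$$
\bar v=\eta\,\theta(v/\eta),\qquad W=V+\frac{(A^*\bar v)^-}{\bar v}.
$$
We have $\bar v\in\HH$ and $0<\bar v\le\max(v,\eta)$. So $\bar v\in L^1$ and $W$ is a potential. Moreover $A_W^*\bar v=(A^*\bar v)^+\ge0$. On the open set $\{\bar v>\eta\}$ we have $\bar v=v$, hence $A_W^*\bar v=0$ there.

{\bf Step 3: the solution.} The operator $f\mapsto\eta^{-1}A_W^*(\eta f)$ has zero order coefficient $A_W^*\eta/\eta>0$. Thus $A_W^*$ satisfies the maximum principle on relatively compact open sets, and its Dirichlet problem is solvable on smooth ones. Let $(\Omega_n)$ be an exhaustion by such smooth sets, and solve $A_W^*h_n=0$ in $\Omega_n$ with $h_n=\bar v$ on $\partial\Omega_n$. Then $0\le h_n\le\bar v$, and so $h_{n+1}\le h_n$ on $\Omega_n$.

The function $z=\bar v-\eta-h_n$ is negative on $\partial\Omega_n$. It satisfies $A_W^*z\le0$ on $\{z>0\}$, since this set lies in $\{\bar v>\eta\}$. Hence $z\le0$. The limit $h=\lim h_n$ therefore solves $A_W^*h=0$ and satisfies $(\bar v-\eta)^+\le h\le\bar v$. It is integrable, and it is positive near $x_0$.
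\end{proof}

The second lemma produces compactly supported test functions. They solve an obstacle problem, which we treat by the classical method of penalization \cite{BL}.

\begin{lem}\label{obst}
Assume (iv). For every compact $K$ and every $a>0$ there is a compactly supported $\chi\in\HH$ such that
$$
\chi\ge0,\qquad\chi\ge a\ \text{ on }K,\qquad A\chi\ge-1 .
$$
Moreover $|\nabla\chi|^2\le C\chi$, with a constant $C$ depending on $\chi$.
\end{lem}

\begin{proof}
We may assume that $K$ has interior points. Take $f=m1_K$ with $m$ so large that $Rf\ge a+1$ on $K$. For $k\ge1$, the map $g\mapsto R^{V+k}(f-1+kg^+)$ is a strict contraction of $L^\infty$. Its fixed point $\chi_k\in\HH$ satisfies
$$
A\chi_k=f-1+k\chi_k^-,\qquad\chi_k\ge-\frac1{1+k},\qquad\|\chi_k^+\|_\infty\le\frac{m+k\|\chi_k^+\|_\infty}{1+k}.
$$
Hence $\chi_k\le m$ and $-1\le A\chi_k\le m$. Put $W_k=V+k1_{\{\chi_k<0\}}$. We claim that
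\begin{equation}\label{two}
\chi_k=R(f-1+k\chi_k^-)\qquad\text{and}\qquad\chi_k=R^{W_k}(f-1).
\end{equation}
Indeed, by (\ref{resid}), both sides of the first identity are fixed by $g\mapsto R^{V+k}(f-1+k\chi_k^-+kg)$. Both sides of the second are fixed by $g\mapsto R^{V+k}(f-1+k1_{\{\chi_k\ge0\}}g)$. These two maps are strict contractions.

The first identity in (\ref{two}) gives $\chi_k\ge Rf-1\ge a$ on $K$. The second, together with (iv), gives $\chi_k\le0$ outside a compact set $K'$ \emph{independent of $k$}. By interior estimates, a subsequence converges locally uniformly, and weakly in every $W^{2,p}_{loc}$. The limit $\chi$ is nonnegative, is at least $a$ on $K$, vanishes outside $K'$, and satisfies $-1\le A\chi\le m$. In particular $\Delta\chi$ is bounded.

It remains to bound the gradient. Let $t=\sqrt{\chi(x)}$. If $t=0$, then $\nabla\chi(x)=0$. If $0<t\le t_0$, with $t_0$ small depending on $K'$, the Harnack inequality and the gradient estimate for Poisson's equation give
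$$
\sup_{B(x,t)}\chi\le C(\chi(x)+t^2),\qquad|\nabla\chi(x)|\le C\Big(t^{-1}\sup_{B(x,t)}\chi+t\Big)\le C't .
$$
If $t>t_0$, it suffices that $\nabla\chi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{WZ} gives (i)$\Rightarrow$(ii). Lemma \ref{sub}, applied to $-u$, gives (ii)$\Rightarrow$(iii).

\medskip\noindent{\bf(iii)$\Rightarrow$(iv).} If (iv) fails, there are a compact $K$, $\vep>0$, points $x_j\to\infty$ and potentials $W_j\ge V$ such that $R^{W_j}1_K>\vep R^{W_j}1$ near $x_j$. Choose nonzero $0\le\varphi_j\in C_0^\infty(M)$, supported where this inequality holds, whose supports leave every compact set. After scaling $\varphi_j$, the functions $u_j=S^{W_j}\varphi_j\in\HH$ satisfy
$$
u_j\ge0,\qquad\int_Mu_j\,dx=1,\qquad\int_Ku_j\,dx>\vep,\qquad A^*u_j=\varphi_j-(W_j-V)u_j .
$$
On any given relatively compact open set, $A^*u_j\le0$ for large $j$. The local maximum principle \cite[Theorem 9.20]{GT} then bounds $(u_j)$ locally uniformly. A subsequence converges weakly in $L^2_{loc}$ to some $u\ge0$ with $\int_Mu\le1$, $\int_Ku\ge\vep$ and $A^*u\le0$. So $-u$ violates (iii).

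\medskip\noindent{\bf(iv)$\Rightarrow$(v) and the last assertion.} Fix $w\in\HH$ with $w>0$ and $0\le Aw\le C_0$, for instance $w=R1$. Then $\LL^Vw\le w$. By induction, choose compact sets $K_n$ exhausting $M$ and functions $\chi_n$ from Lemma \ref{obst} such that $\chi_n>w$ on $K_n$ and $\supp\chi_n\subset\operatorname{int}K_{n+1}$. Put
$$
\zeta_n=\chi_n/w,\qquad\rho=1+\sum_{n\ge1}(1-\zeta_n)^+ .
$$
The sum is locally finite, and $\rho\ge n$ outside $K_n$. By (\ref{rules}),
$$
\TT_w\zeta_n=-A\chi_n+\zeta_nAw\le C_1:=1+2C_0\quad\text{on }\{\zeta_n<2\}.
$$
The maximum rule gives $\TT_w(1-\zeta_n)^+\ge-C_1$ on $M$. The function $(1-\zeta_n)^+$ is locally constant outside the compact set
$$
E_n=\supp\chi_n\cap\{\zeta_n\le1\}\subset K_{n+1}\setminus K_n .
$$
These sets are disjoint, so $\TT_w\rho\ge-C_1$. Since $\rho\ge1$, (\ref{B1}) holds with $\lambda=C_1$.

On $E_n$ we have $\rho=n+1-\zeta_n$, and outside $\bigcup E_n$ the values of $\rho$ are integers. The gradient bound of Lemma \ref{obst} gives $w|\nabla\zeta_n|^2\le c_n\zeta_n$ for some $c_n>0$. Therefore
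$$
w|\nabla\rho|^2\le c_n(n+1-\rho)\quad\text{a.e. on }\{n\le\rho<n+1\}.
$$
Put $\alpha=1$ on $(0,1)$ and $\alpha(r)=c_n(n+1-r)+\vep_n$ on $[n,n+1)$, with $\vep_n>0$ so small that $\int_n^{n+1}dr/\alpha\ge1$. Then (\ref{B2}) holds.

\medskip\noindent{\bf(v)$\Rightarrow$(i).} Assumption {\bf(B)} passes from $V$ to any $W\ge V$, so it is enough to treat $\LL^V$. Outside the exceptional compact set, $\Delta w$ is locally bounded above and $\Delta\rho$ is locally bounded below. Take $\eta\in C_0^\infty(M)$ with $0\le\eta\le1$ and $\eta=1$ near that set. Replace $w,\rho$ by $\eta+(1-\eta)w$ and $\eta+(1-\eta)\rho$. After increasing $\lambda$, (\ref{B1}) holds on all of $M$, and (\ref{B2}) holds where $\rho$ is large.

For large $n$, choose $n'>n$ with $\int_n^{n'}s\,ds/\alpha(s)=n$, and put
$$
\psi_n(r)=\frac1n\int_n^{n'}\frac{(s-r)^+}{\alpha(s)}\,ds,\qquad r>0 .
$$
Then $\psi_n=0$ on $[n',\infty)$, and
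\begin{equation}\label{psi}
\Big(1-\frac rn\Big)^+\le\psi_n\le1,\qquad0\le-r\psi_n'\le\min\Big(1,\frac rn\Big),\qquad\psi_n''=\frac{1_{[n,n']}}{n\alpha}.
\end{equation}
By (\ref{rules}), the compactly supported function $\phi_n=w\psi_n(\rho)$ satisfies
\begin{align*}
\LL^V\phi_n&=\psi_n(\rho)\LL^Vw+\psi_n'(\rho)\TT_w\rho+\psi_n''(\rho)\,w|\nabla\rho|^2\\
&\le\lambda\phi_n+\lambda\min(1,\rho/n)+1/n .
\end{align*}
Let $u\in L^1$ solve $(\LL^V)^*u=(\lambda+1)u$. By (\ref{kato}) and dominated convergence,
$$
\int|u|\phi_n\,dx\le\int|u|\big(\lambda\min(1,\rho/n)+1/n\big)\,dx\longrightarrow0 .
$$
Since $\phi_n\to w>0$, Fatou's lemma gives $u=0$. Theorem \ref{WZ} concludes the proof.
\end{proof}

\subsection{Two corollaries}

We first recover \cite[Theorem 4.1]{QW}, without its smoothness and non-degeneracy assumptions.

\begin{cor}\label{corQW}
Let $\tau:M\to[x_0,y_0)$ have compact sublevel sets. Let $a>0$, $1/a$, $\beta$ and $q\ge0$ be locally bounded on $[x_0,y_0)$. Assume that outside a compact set $\tau$ is locally Lipschitz and
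$$
|\nabla\tau|^2\le a(\tau),\qquad\LL\tau\ge\frac{\beta(\tau)}{a(\tau)}|\nabla\tau|^2,\qquad V\ge q(\tau).
$$
If $y_0$ is a no entrance boundary for $a\frac{d^2}{dr^2}+\beta\frac d{dr}-q$ in the sense of \cite{QW}, then {\bf(B)} holds.
\end{cor}

\begin{proof}
Let $s'=\exp(-\int\beta/a)$ and $m'=1/(as')$. The equation $(f'/s')'=(q+1)m'f$ has positive solutions $h,g$ with $h'>0>g'$, and the no entrance condition means $\int^{y_0}hm'=\infty$ \cite[Lemma 3.6 and Proposition 3.7]{QW}. Normalize them by $h'g-hg'=s'$. Since $g'/s'<0$ and $(g'/s')'\ge gm'$, we have $\int^{y_0}gm'<\infty$. So $h/g$ increases to $\infty$.

Outside a compact set, put $w=g(\tau)$, $\rho=(h/g)(\tau)$ and $Q=(q(\tau)+1)|\nabla\tau|^2/a(\tau)$. Then $Q\le V+1$, and the chain rule gives $\LL w\le Qw$ and $\LL(w\rho)\ge Qw\rho$. Hence $\LL^Vw\le w$ and $\TT_w\rho=\LL(w\rho)-\rho\LL w\ge0$. Finally $w|\nabla\rho|^2\le\alpha(\rho)$, where $\alpha(h/g)=a(s')^2/g^3$. The substitution $r=h/g$ gives $\int^\infty r\,dr/\alpha=\int^{y_0}hm'=\infty$.
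\end{proof}

The hypothesis of \cite[Theorem 4.1]{QW} is strictly stronger than {\bf(B)}. For instance, it forces $M$ to have finite topological type. By Corollary \ref{curv} below, {\bf(B)} holds for $\Delta$ on every complete manifold with Ricci curvature bounded below.

Positivity preservation is usually derived from cut-off functions, following Davies \cite[Appendix B]{BMS}. For $p=1$ this method has a converse.

\begin{cor}\label{cut}
Let $V=0$. Properties (i)--(v) hold if and only if there are compactly supported Lipschitz functions $0\le\phi_n\le1$ and constants $\vep_n\downarrow0$ such that $\phi_n\to1$ pointwise and $\LL\phi_n\le\vep_n$.
\end{cor}

\begin{proof}
If (i)--(v) hold, take $w=1$ and $\rho$ with $\LL\rho\ge-C$, and put $\phi_n=\psi_n(\rho)$. Then $\LL\phi_n\le(C+1)/n$ by (\ref{psi}). Conversely, if $u\in L^1$ and $A_W^*u=0$, then (\ref{kato}) gives $\int|u|\phi_n\le\vep_n\|u\|_1$, so $u=0$.
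\end{proof}

\section{A geometric criterion}

Let $r_y$ be the distance from $y$. A locally Lipschitz curve $\gamma:[0,1)\to M$ is \emph{divergent} if it eventually stays outside each compact set.

\medskip\noindent{\bf Assumption (C).} There are a $1$-Lipschitz function $\ell:M\to(0,\infty)$ and a constant $N>0$ such that each ball $B(y,\ell(y))$ is relatively compact and $\LL r_y^2\le N$ on it.

\medskip
By the Laplacian comparison theorem, the last inequality holds if $\Ric\ge-C\ell(y)^{-2}$ and $|b|\le C/\ell(y)$ on the ball, with $C$ independent of $y$.

\begin{thm}\label{geom}
Assume {\bf(C)}. Let $w>0$ be locally Lipschitz, with $\ell|\nabla w|\le Cw$ on $M$ and $\LL^Vw\le\lambda w$ outside a compact set. If
\begin{equation}\label{length}
\int_\gamma\frac\ell w\,ds=\infty\quad\text{for every divergent curve }\gamma,
\end{equation}
then properties (i)--(v) of Theorem \ref{main} hold.
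\end{thm}

Since {\bf(B)} asks only for a lower bound on $\LL\rho$, a discrete version of sup-convolution is enough to construct $\rho$.

\begin{lem}\label{reg}
Assume {\bf(C)}. Let $f$ and $k>0$ be locally Lipschitz, with $|\nabla f|\le k$ and $\ell|\nabla k|\le C_0k$. Then there is a locally Lipschitz $\tilde f\ge f$ such that $|\nabla\tilde f|\le Ck$ and $\LL\tilde f\ge-Ck/\ell$, where $C=C(C_0,N)$.
\end{lem}

\begin{proof}
On $B(y,\ell(y)/2)$ we have
\begin{equation}\label{slow}
\tfrac12\le\ell/\ell(y)\le\tfrac32,\qquad e^{-C_0}\le k/k(y)\le e^{C_0}.
\end{equation}
Choose points $y_i$, finitely many in each compact set, such that the balls $B(y_i,t_i/2)$ cover $M$, where $t_i=\ell(y_i)/4$. Let $B_i=B(y_i,t_i)$. If $\bar B_i$ meets $B(x,\ell(x)/2)$, then $y_i\in B(x,\ell(x))$. So the family $(\bar B_i)$ is locally finite. Put $o_i=t_i\sup_{B_i}k$ and
$$
f_i=f(y_i)+2o_i-4o_i\,r_{y_i}^2/t_i^2,\qquad\tilde f(x)=\max\{f_i(x):x\in\bar B_i\}.
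$$
We have $|f-f(y_i)|\le o_i$ on $\bar B_i$. Hence $f_i\ge f$ on $B(y_i,t_i/2)$, and $f_i<f$ on $\partial B_i$. It follows that $\tilde f\ge f$, and that near any point $x$ the function $\tilde f$ is the maximum of the finitely many $f_i$ with $x\in B_i$. On $B_i$ we have $|\nabla f_i|\le8o_i/t_i$ and $\LL f_i\ge-4No_i/t_i^2$. Now apply (\ref{slow}) and the maximum rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Let $k=\min(\ell/w,1/\ell)$. Then $\ell|\nabla k|\le C_0k$ for some $C_0$, and $wk/\ell\le1$, $wk^2\le1$.

Suppose that a divergent curve $\gamma$ has $\int_\gamma k\,ds<\infty$. If $k(y)=1/\ell(y)$ at a point $y$ of $\gamma$, the part of $\gamma$ after $y$ must leave $B(y,\ell(y)/2)$. By (\ref{slow}) it contributes at least $e^{-C_0}/2$ to the integral. So $k=\ell/w$ on a tail of $\gamma$, which contradicts (\ref{length}).

The length element $k\,ds$ is therefore complete. Let $f$ be one plus the corresponding distance from a fixed point. By the Hopf-Rinow theorem $f$ has compact sublevel sets, and $|\nabla f|\le k$. For $\rho=\tilde f\ge1$, Lemma \ref{reg} gives
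$$
\TT_w\rho\ge-Cwk/\ell\ge-C,\qquad w|\nabla\rho|^2\le Cwk^2\le C .
$$
So {\bf(B)} holds with a constant $\alpha$.
\end{proof}

\begin{cor}\label{curv}
Let $M$ be complete and $r=r_o$ for a fixed point $o$. Properties (i)--(v) hold in each of the following cases.
\begin{description}
\item{(a)} $V$ is arbitrary and $\int_\gamma\ell\,ds=\infty$ for every divergent curve. Here $\ell(x)$ is the supremum of those $t\in(0,1+r(x)]$ for which $\Ric\ge-t^{-2}$ and $|b|\le1/t$ on $B(x,t)$.
\item{(b)} $V$ is arbitrary, and there are disjoint annuli $\{s_j\le r\le s_j+t_j\}$, with $s_j\to\infty$, on which $\Ric\ge-\kappa_j^2$ and $|b|\le\kappa_j$, where $s_j,t_j,\kappa_j>0$ and
$$
\sum_j\min\big(t_j^2,\ t_j/\kappa_j\big)=\infty .
$$
\item{(c)} For some $p>1$ we have $\Ric\ge-C(1+r)^{2p}$ and $|b|\le C(1+r)^p$, and $V\ge c_0r^{p-1}$ outside a compact set, where $c_0=c_0(C,p,d)$ is large enough.
\end{description}
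\end{cor}

\begin{proof}
(a) If $t$ is admissible at $x$ and $r_x(y)<t$, then $t-r_x(y)$ is admissible at $y$. So $\ell$ is $1$-Lipschitz and {\bf(C)} holds. Apply Theorem \ref{geom} with $w=1$.

(b) On the middle third of the $j$-th annulus, $\ell\ge\min(t_j/3,1/\kappa_j)$. A divergent curve crosses all but finitely many annuli, so (a) applies.

(c) Assumption {\bf(C)} holds with $\ell=p^{-1}(1+r)^{-p}$. Apply Lemma \ref{reg} to $f=(p-1)\log(1+r)$ and $k=(p-1)/(1+r)$, and put $w=e^{-\tilde f}$. Then $\ell|\nabla w|\le C'w$ and
$$
\LL w\le C'(k/\ell+k^2)w\le C''(1+r)^{p-1}w .
$$
Finally $\ell/w\ge1/(p(1+r))$, which gives (\ref{length}).
\end{proof}

\begin{remarks}
Part (b) assumes nothing between the annuli. With $s_j=j$, $t_j=1/2$ and $\kappa_j=\kappa(j+1)$, it contains the curvature condition of He and Lee, and so those of \cite{Li,MV}.

The exponent $p-1$ in (c) is sharp. Take a rotationally symmetric plane whose metric is $dr^2+e^{-2r^{p+1}}d\theta^2$ for large $r$. Its curvature is of order $-r^{2p}$. If $V=cr^{p-1}$ with $0\le c<p^2-1$, the radial solution of $\Delta u=(V+1)u$ is integrable by \cite[Example 3.20 and Proposition 3.7]{QW}.
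\end{remarks}

\begin{example}
Let $M\ne\rr^d$ be any domain of $\rr^d$, and let $\delta$ be the distance to $\partial M$. If $V\ge2d/\delta^2$ on $\{\delta<\delta_0\}$ for some $\delta_0>0$, then $\Delta-V$ is $L^\infty$-unique.

Indeed, take $\ell=\frac12\min(\delta,\delta_0)$ and $w=\ell^2$. Since $\delta^2-|x|^2$ is concave, $\Delta w\le d/2\le(V+2d\delta_0^{-2})w$. A divergent curve leaves each ball $B(y,\ell(y))$, so $\int_\gamma ds/\ell=\infty$ and Theorem \ref{geom} applies. The constant $2d$ is optimal for $\rr^d\setminus\{0\}$ by \cite[Example 4.9]{QW}.
\end{example}

\section{Two counterexamples}

In dimension one, uniqueness is preserved when $V$ increases, and non-uniqueness is always witnessed by a positive solution \cite[Theorem 3.12 and the proof of Theorem 3.1]{QW}. Both facts fail on surfaces. Recall that $M$ is \emph{Feller} if its heat semigroup preserves the continuous functions vanishing at infinity.

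\begin{thm}\label{counter}
\begin{description}
\item{(a)} There is a complete metric of finite area on $\rr^2$ for which $\Delta$ is $L^\infty$-unique, while $\Delta-W$ is not for some potential $W$.
\item{(b)} There is a complete, stochastically complete, Feller surface on which $\Delta u=u$ has no nonzero nonnegative integrable solution, while $\Delta$ is not $L^\infty$-unique.
\end{description}
\end{thm}

We start from a cusp of the kind used by Li and Schoen \cite{LS}, and add area near the zeros of a slowly growing entire function. In this section $r=|z|$, $dz$ is Lebesgue measure on $\cc$, $\Delta_0$ is the Euclidean Laplacian, and $m(r,U)$ is the mean of $U$ over the circle of radius $r$. Let
$$
a_n=\exp\exp(n^2),\qquad F(z)=24\prod_{n\ge1}\Big(1-\frac z{a_n}\Big),\qquad Q_n=\{|z-a_n|<a_n/2\}.
$$
Note that $a_{n+1}\ge4a_n$, and that for large $r$ at most $\sqrt{\log\log r}$ of the $a_n$ are below $r$. Hence, for large $r$,
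\begin{equation}\label{up}
\log(2+|F(z)|)\le C\log r\,\sqrt{\log\log r}.
\end{equation}
Let $z\notin\bigcup Q_n$. The factors with $a_n\ge2r$ have a product of modulus at least $1-\frac12\sum_{j\ge0}4^{-j}=\frac13$. At most one factor has $r/2<a_n<2r$, and its modulus is at least $\frac12$. Therefore
\begin{equation}\label{low}
|F(z)|\ge4\prod_{a_n\le r/2}\frac r{2a_n}\ge4 .
\end{equation}
In particular $\log|F|/\log r\to\infty$ uniformly along the circles $r=2a_n$. By (\ref{low}) and Rouch\'e's theorem, $\{|F|<4\}$ is a union of domains $D_n\subset Q_n$, each of which $F$ maps conformally onto the disc $\{|\xi|<4\}$.

Let $\sigma_0$ be a smooth positive radial function equal to $(r\log r\log\log r)^{-2}$ for large $r$. Let $\eta\in C_0^\infty(\{|\xi|<3\})$ satisfy $0\le\eta\le1$, with $\eta=1$ on $\{|\xi|\le2\}$. Put
$$
\sigma=\sigma_0+\sum_{n\ge1}n^{-2}\,1_{D_n}\,\eta(F)\,|F'|^2 .
$$
The metric $\sigma|dz|^2$ is smooth. It is complete because $\int^\infty\sqrt{\sigma_0}\,dr=\infty$. Using (\ref{up}) for $\sigma_0$, and the substitution $\xi=F(z)$ for the other terms, we get
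\begin{equation}\label{int}
\int_\cc\log(2+|F|)\,\sigma\,dz<\infty .
\end{equation}
In particular the area is finite.

\begin{lem}\label{liou}
Let $U\ge0$ be continuous and subharmonic on $\cc$, with $\int U\sigma\,dz<\infty$ and $m(r,U)=O(\log r)$. Then $U$ is constant.
\end{lem}

\begin{proof}
By Poisson's formula, $U(z)\le3m(2r,U)=O(\log r)$. Let $z\in D_n$ with $|F(z)|\le1$. The mean value inequality for $U\circ(F|_{D_n})^{-1}$ on the unit disc centred at $F(z)$ gives $U(z)\le n^2\int U\sigma\,dz$. Since $n^2=o(\log a_n)$, for each $\vep>0$ there is $C_\vep\ge0$ such that
\begin{equation}\label{eps}
U\le C_\vep+\vep\log^+r
\end{equation}
outside $G=\{|F|>1,\ r>1\}$. For $\delta>0$, the function $U-C_\vep-\vep\log r-\delta\log|F|$ is subharmonic in $G$. It is nonpositive on $\partial G$, and on the circles $r=2a_n$ for large $n$. So it is nonpositive in $G$. Letting $\delta\to0$, we get (\ref{eps}) on all of $\cc$. Thus $U=o(\log r)$, and $U$ is constant by Liouville's theorem for subharmonic functions.
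\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf(a)} Take $M=(\cc,\sigma|dz|^2)$. Let $\Delta_0u=\sigma u$ with $\int|u|\sigma\,dz<\infty$, and put
$$
P(z)=\frac1{2\pi}\int\log\frac{|z-\xi|}{1+|\xi|}\,u(\xi)\sigma(\xi)\,d\xi .
$$
On the circle $|z|=r\ge1$, the logarithmic kernel is at most $\log(1+r)$. Its mean there is $\log\frac{\max(r,|\xi|)}{1+|\xi|}\ge-\log2$. Hence $m(r,|P|)=O(\log r)$.

The function $H=u-P$ is harmonic. If it were not constant, a nonzero Fourier coefficient would give $m(r,|H|)\ge cr$ for $r\ge1$, and then $\int|u|\sigma_0\,dz=\infty$. So $H$ is constant and $m(r,|u|)=O(\log r)$. By Kato's inequality $|u|$ is subharmonic, so it is constant by Lemma \ref{liou}. The equation then forces $u=0$. Thus $\Delta$ is $L^\infty$-unique.

On the other hand, $v=\log(1+|F|^2)$ is smooth, nonnegative, subharmonic and not harmonic. It is integrable by (\ref{int}). If property (i) held for $V=0$, the functions of Corollary \ref{cut} would give $\int\phi_n\Delta v\,dx\le\vep_n\|v\|_1\to0$. Then $\Delta v=0$ by Fatou's lemma, a contradiction. So (i) fails.

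\medskip\noindent{\bf(b)} Let
$$
\Sigma=\{(z,\zeta)\in\cc\times(\cc\setminus\{0\}):\ \zeta+\zeta^{-1}=2F(z)\},\qquad\pi(z,\zeta)=z .
$$
Since $F'\ne0$ where $F=\pm1$, $\Sigma$ is a Riemann surface, and $\pi$ is a proper two-sheeted covering branched over these points. In particular $\Sigma$ is connected. The form $\pi^*(\sigma|dz|^2)$ degenerates only at the branch points. Near them we add smooth nonnegative conformal terms, supported in $\{|F\circ\pi|<2\}$ and of finite total area, to obtain a Riemannian metric. It is complete, since it dominates the pull-back of a complete metric by a proper map. It has finite area, so it is stochastically complete \cite{Gr}.

The function $h=\log|\zeta|$ is harmonic and changes sign. It is integrable by (\ref{int}), because $|h|\le\log(1+2|F|)$. The integrable function $h-S^0h$ solves $\Delta u=u$. It is not zero, since the strict positivity of the resolvent kernel gives $\|S^0h\|_1<\|h\|_1$. So $\Delta$ is not $L^\infty$-unique.

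Now let $u\ge0$ be an integrable solution of $\Delta u=u$, and put $U(z)=u(z,\zeta)+u(z,\zeta^{-1})$. This function is continuous, and $\int U\sigma\,dz\le\|u\|_1$. By conformal invariance, for $\varphi\in C_0^\infty(\cc)$,
$$
\int_\cc U\Delta_0\varphi\,dz=\int_\Sigma u\,\Delta(\varphi\circ\pi)\,dx=\int_\Sigma u\,(\varphi\circ\pi)\,dx .
$$
So $\Delta_0U$ is a positive measure of mass $\|u\|_1$, and Jensen's formula gives $m(r,U)=O(\log r)$. By Lemma \ref{liou}, $U$ is constant. Hence $\|u\|_1=0$.

Finally, suppose that $R^01_K(x_j)>\vep>0$ for some compact $K$ and some $x_j\to\infty$. Since $R^01\le1$, the proof of (iii)$\Rightarrow$(iv) applies with all $W_j=0$. Its limit $u$ is then a nonzero nonnegative integrable solution of $\Delta u=u$, which we have just excluded. So $R^01_K$ vanishes at infinity for every compact $K$. By Azencott's criterion \cite{Az,PS}, $\Sigma$ is Feller.
\end{proof}

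\begin{remarks}
Murata and Tsuchida \cite{MT} showed that the $L^1$-Liouville properties for harmonic and for nonnegative subharmonic functions differ already on rotationally symmetric manifolds. Part (a) separates the latter from the $L^1$-uniqueness of the heat equation itself. The link between the Feller property and positive integrable solutions, used at the end of (b), appears for graphs in \cite{KMW}.
\end{remarks}

\end{document}
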